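\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lt}{\Lambda_{\mathrm{tot}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}

\title[Beyond summable correlations]{The Otto--Reznikoff approach beyond summable correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
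\subjclass[2020]{Primary 60K35; secondary 82B20, 82C26}
\keywords{lattice systems, continuous spin, logarithmic Sobolev inequality, decay of correlations, long-range interaction}

\begin{document}

\begin{abstract}
We study unbounded continuous spins on $\Z^d$ with a pair interaction of arbitrary sign that decays with order $d+\alpha$. Menz proved a uniform logarithmic Sobolev inequality (LSI) provided that the spin-spin correlations decay with an order larger than $d$ in all finite volumes. We show that every order larger than $d-\min(\alpha,1)$ is sufficient, so the assumed bound need not be summable. Moreover, the decay has to be checked only inside cubes of one fixed size. For $\alpha<1$ the result is optimal up to the value of a constant: the critical order $d-\alpha$ yields the LSI if the prefactor is small, and a hierarchical model shows that it does not if the prefactor is large. The proof removes the interaction across a hyperplane by a Gaussian observation, whose entropy cost is estimated by conditioning on a thin random set of spins. As an application we obtain uniqueness of the infinite-volume Gibbs measure.
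\end{abstract}

\maketitle

\section{Introduction and main results}

We work with real-valued spins on $\Z^d$ and the formal Hamiltonian
\begin{equation}\label{e_H}
H(x)=\sum_{i\in\Z^d}\psi_i(x_i)+\frac12\sum_{i,j\in\Z^d}M_{ij}x_ix_j .
\end{equation}
The structural assumptions are those of \cite{Men14}. There are constants $A,B,\delta,\alpha>0$ such that the following holds.
\begin{itemize}
\item Each single-site potential is a sum $\psi_i=\psi_i^c+\psi_i^b$ of smooth functions with
\begin{equation}\label{e_psi}
(\psi_i^c)''\ge0,\qquad |\psi_i^b|+|(\psi_i^b)'|\le B .
\end{equation}
\item The matrix $M$ is symmetric, and for all $i$
\begin{equation}\label{e_dom}
\sum_{j\ne i}|M_{ij}|+\delta\le M_{ii}.
\end{equation}
\item With $|\cdot|$ the maximum norm on $\Z^d$,
\begin{equation}\label{e_dec}
|M_{ij}|\le A\,|i-j|^{-d-\alpha}\qquad\text{for } i\ne j .
\end{equation}
\end{itemize}
We call $d,\alpha,A,B,\delta$ the \emph{structural constants}.

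\begin{definition}[Finite-volume Gibbs measure]
Let $\Lambda\subset\Z^d$ be finite and write $x^\Lambda=(x_i)_{i\in\Lambda}$. Boundary values $x^{\Z^d\setminus\Lambda}$ are \emph{tempered} if $\sum_{j\notin\Lambda}|M_{ij}||x_j|<\infty$ for all $i\in\Lambda$. For such values, $\mu_\Lambda$ is the probability measure on $\R^\Lambda$ with density proportional to $e^{-H}$, where only the terms of \eqref{e_H} that involve $x^\Lambda$ are kept.
\end{definition}

\begin{definition}[LSI and PI]
A probability measure $\mu$ on $\R^n$ satisfies LSI($\varrho$) if
\[
\int f\log f\,d\mu\le\frac1{2\varrho}\int\frac{|\nabla f|^2}{f}\,d\mu
\]
for all smooth probability densities $f$ with respect to $\mu$. It satisfies the Poincar\'e inequality PI($\varrho$) if $\var_\mu(f)\le\varrho^{-1}\int|\nabla f|^2d\mu$ for all smooth $f$. The former implies the latter.
\end{definition}

From now on, a finite set $\Lt\subset\Z^d$ and tempered values outside $\Lt$ are given. For $\Lambda\subset\Lt$, a statement about $\mu_\Lambda$ is always required for \emph{all} values of the spins in $\Lt\setminus\Lambda$. We ask how much decay of correlations is needed for an LSI whose constant is independent of $\Lt$ and of the boundary values.

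For finite-range interactions the link between mixing and the LSI is classical, see \cite{SZ92,LY93,MO94,Yos01}. Otto and Reznikoff \cite[Theorem~3]{OR07} allowed infinite range, assuming exponential decay of interactions and correlations. Menz weakened this to algebraic decay.

\begin{theorem}[{\cite[Theorem~1.7]{Men14}}]\label{p_Menz}
Assume \eqref{e_psi}--\eqref{e_dec} and
\[
|\cov_{\mu_\Lambda}(x_i,x_j)|\le A'|i-j|^{-d-\alpha}
\]
for all $\Lambda\subset\Lt$ and all distinct $i,j\in\Lambda$. Then $\mu_{\Lt}$ satisfies LSI($\varrho$), where $\varrho>0$ depends only on $A'$ and the structural constants.
\end{theorem}

Henderson and Menz \cite{HM16} proved a converse for interactions of order larger than $2d$. Their route from correlations to the LSI is Theorem~\ref{p_Menz}, and so it also needs summable correlations. For finite spin spaces, the criteria based on spectral independence \cite{CLV21,GP26} similarly start from a bound on the covariance matrices, in operator norm, that does not grow with the volume.

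Our main result needs no bound of this kind. By a cube of side $L$ we mean a translate of $\{1,\dots,L\}^d$.

\begin{theorem}[Main result]\label{p_main}
Assume \eqref{e_psi}--\eqref{e_dec} with $0<\alpha<1$. There is $\eps_0>0$, depending only on the structural constants, with the following property. For every $R\ge1$ there are $L_0\in\mathbb N$ and $\varrho>0$, depending only on $R$ and the structural constants, such that if
\begin{equation}\label{e_hyp}
|\cov_{\mu_\Lambda}(x_i,x_j)|\le\frac{\eps_0}{|i-j|^{d-\alpha}}\qquad\text{for all } i,j\in\Lambda \text{ with } |i-j|\ge R
\end{equation}
holds for every $\Lambda\subset\Lt$ contained in a cube of side $L_0$, then $\mu_{\Lt}$ satisfies LSI($\varrho$).
\end{theorem}

\begin{corollary}\label{p_cor}
Assume \eqref{e_psi}--\eqref{e_dec} with any $\alpha>0$. Let $A'>0$ and
\[
\beta>d-\min(\alpha,1).
\]
There are $L_0$ and $\varrho>0$, depending only on $A'$, $\beta$ and the structural constants, such that if $|\cov_{\mu_\Lambda}(x_i,x_j)|\le A'|i-j|^{-\beta}$ for all distinct $i,j\in\Lambda$ and every $\Lambda\subset\Lt$ contained in a cube of side $L_0$, then $\mu_{\Lt}$ satisfies LSI($\varrho$).
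\end{corollary}

\begin{proof}
Pick $\alpha'\in(0,1)$ with $d-\beta<\alpha'\le\alpha$. Then \eqref{e_dec} holds with $\alpha'$ in place of $\alpha$. Apply Theorem~\ref{p_main} with $\alpha'$ and with $R$ so large that $A'R^{d-\alpha'-\beta}\le\eps_0$.
\end{proof}

These statements improve Theorem~\ref{p_Menz} in two respects. First, the order of decay may be smaller than $d$, so the assumed bound is no longer summable. Second, the hypothesis is a finite-size condition. A condition that avoids arbitrarily large volumes, in the spirit of \cite{MO94}, was asked for in \cite[Section~1]{Men14}. We do still need irregular subsets of the cube of side $L_0$.

For ferromagnetic Ising models, the self-improvement of a non-summable decay is known from the inequalities of Simon and Lieb \cite{Sim80,Lie80}, and finite susceptibility gives an LSI \cite{BD24}. Those arguments rest on correlation inequalities. Here the signs of the $M_{ij}$ are arbitrary, the potentials need not be even, and no uniformity in an external field is assumed.

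The next result shows that the constant $\eps_0$ in \eqref{e_hyp} cannot be replaced by an arbitrary one.

\begin{theorem}[Optimality]\label{p_opt}
Let $0<\alpha<d$. There are a Hamiltonian satisfying \eqref{e_psi}--\eqref{e_dec} and a constant $A'$ such that
\[
0\le\cov_{\mu_\Lambda}(x_i,x_j)\le\frac{A'}{|i-j|^{d-\alpha}}
\]
for all finite $\Lambda\subset\Z^d$, all boundary values and all distinct $i,j\in\Lambda$, while the optimal PI and LSI constants of $\mu_\Lambda$ tend to zero along a sequence of cubes.
\end{theorem}

Consequently, if $\alpha\le1$ and $\alpha<d$, decay of correlations of order $\beta$ implies a uniform LSI \emph{if and only if} $\beta>d-\alpha$.

\begin{remark}
For $\alpha>1$ and $d\ge2$ we do not determine the exact threshold. It is at most $d-1$ by Corollary~\ref{p_cor}, and for $\alpha<d$ it is at least $d-\alpha$ by Theorem~\ref{p_opt}.
\end{remark}

Let us describe the ingredients of the proof of Theorem~\ref{p_main}. As in \cite{Ces01}, we compare a box with smaller boxes. We cut the box along a hyperplane and remove all interactions across the cut by a Gaussian observation. This is a Hubbard--Stratonovich transformation, a tool used for the LSI in \cite{BB19}.

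The measure conditioned on this observation is not covered by \eqref{e_hyp}. We therefore compare the observation with the exact revelation of a random set of spins, using the comparison of a noisy channel with an erasure channel (cf.~\cite{PW17}). For finite spin spaces, Guo and Pan \cite{GP26} also compare a decoupling observation with an ordinary conditioning, by a different construction.

The main new point is the geometry of the random set. At distance $r$ from the cut its density is of order $r^{-\alpha}$. A Hardy-type inequality shows that the kernel $|i-j|^{\alpha-d}$, although unbounded on $\ell^2(\Z^d)$, is bounded when weighted with this density. On such thin sets we prove an approximate subadditivity of the entropy, by a variant of the martingale method of Lu and Yau \cite{LY93}. It takes over the role of the sparse sublattices in \cite{OR07,Men14}. The resulting bound deteriorates like a small power of the side length. A transport argument in the style of Marton \cite{Mar04,Mar13} then makes it uniform.

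As an application we extend the uniqueness result \cite[Theorem~1.14]{Men14}. An infinite-volume Gibbs measure is a probability measure on $\R^{\Z^d}$ whose conditional laws on finite sets $\Lambda$ are the measures $\mu_\Lambda$.

\begin{theorem}[Uniqueness]\label{p_unique}
Suppose that the hypotheses of Theorem~\ref{p_main} or of Corollary~\ref{p_cor} hold, with the same constants, for every finite $\Lt$ and all tempered boundary values. Then at most one infinite-volume Gibbs measure $\mu$ satisfies $\sup_i\int x_i^2\,d\mu<\infty$.
\end{theorem}

\begin{notation}
The letter $C$ denotes constants that depend only on the structural constants, and $C_R$ may also depend on $R$. We put $\ang y=\max(1,|y|)$ and
\[
J(y)=A|y|^{-d-\alpha}\ \ (y\ne0),\qquad J(0)=0,\qquad \bar J=\sum_{y\in\Z^d}J(y).
\]
\end{notation}

The rest of the article is arranged as follows.
\begin{itemize}
\item Section~\ref{s_cut} estimates the cost of removing the interaction across a cut.
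\item Section~\ref{s_LSI} contains the proof of Theorem~\ref{p_main}.
\item Section~\ref{s_opt} contains the proof of Theorem~\ref{p_opt}.
\item Appendix~\ref{s_unique} proves Theorem~\ref{p_unique}, and Appendix~\ref{s_facts} lists the standard facts that we use.
\end{itemize}

\section{Removing the interaction across a cut}\label{s_cut}

Fix $\Lambda\subset\Lt$ and boundary values, and write $\mu=\mu_\Lambda$. Let $\nu=f\mu$ be a probability measure with $f$ smooth, positive and constant outside a compact set. By approximation it is enough to prove the LSI for such $f$. Put
\[
D=\int\log f\,d\nu,\qquad I_k=\int|\partial_k\log f|^2d\nu,\qquad I=\sum_{k\in\Lambda}I_k .
\]
Let $\gamma(\Lambda)$ be the smallest number such that $D\le\gamma(\Lambda)I$ for all $f$ and all values of the spins in $\Lt\setminus\Lambda$. Thus $\mu_\Lambda$ satisfies the LSI with constant $1/(2\gamma(\Lambda))$. Since $M\ge\delta\Id$ by \eqref{e_dom}, Theorem~\ref{p_BEHS} gives
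\begin{equation}\label{e_crude}
\gamma(\Lambda)\le(2\delta)^{-1}e^{2B|\Lambda|}.
\end{equation}

An \emph{observation} is a random variable $Z$ generated from $x$ by a Markov kernel, which is the same under $\mu$ and under $\nu$. We write $D(Z)$ for the relative entropy of its law under $\nu$ with respect to its law under $\mu$. By the chain rule,
\[
D(Z\mid Z'):=D(Z,Z')-D(Z')
\]
is the $\nu$-average of the relative entropy between the two conditional laws of $Z$ given $Z'$. Processing an observation cannot increase its relative entropy. In particular $D(Z)\le D$.

For $S,P\subset\Lambda$ we abbreviate $D(x^S)$ and $D(x^S\mid x^P)$ to $D(S)$ and $D(S\mid P)$, and we write $k$ for $\{k\}$. If $S$ is a random set, it is independent of the spins, and $\E D(S)$ is the average of the function $S\mapsto D(S)$.

The first lemma corresponds to \cite[Lemma~3.1]{Men14}. We need it without any assumption on the correlations and give a short proof.

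\begin{lemma}\label{p_single}
There is $\varrho_0>0$, depending only on the structural constants, such that the law of every single spin $x_k$ under $\mu_\Lambda$ satisfies LSI($\varrho_0$). In particular $|\cov_{\mu_\Lambda}(x_i,x_j)|\le\varrho_0^{-1}$ for all $i,j\in\Lambda$.
\end{lemma}

\begin{proof}
Let $H^c$ be the Hamiltonian without the terms $\psi_i^b$. Let $\bar H$ and $\bar H^c$ be the negative logarithms of the marginal densities of $x_k$ for $H$ and $H^c$. The function $H^c-\frac\delta2x_k^2$ is convex, so $(\bar H^c)''\ge\delta$ by Pr\'ekopa's theorem (Theorem~\ref{p_Prekopa}).

Fix $x_k$, and let $\pi,\pi^c$ be the corresponding conditional laws on $\R^{\Lambda\setminus k}$. Run the stationary Langevin diffusions $X,X^c$ of $\pi,\pi^c$ with the same Brownian motion. They do not explode, because both potentials are convex up to a Lipschitz function. The difference $Z=X-X^c$ is continuously differentiable in time. At an index $j$ with $|Z_j|=\|Z\|_\infty>0$, conditions \eqref{e_psi} and \eqref{e_dom} give
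\[
\frac{d}{dt}|Z_j|\le-M_{jj}|Z_j|+\sum_{l\in\Lambda\setminus\{j,k\}}|M_{jl}||Z_l|+B\le-\delta|Z_j|+B .
\]
Hence $\|Z(t)\|_\infty\le e^{-\delta t}\|Z(0)\|_\infty+B/\delta$. Taking expectations and letting $t\to\infty$, we find that the means of each spin under $\pi$ and $\pi^c$ differ by at most $B/\delta$.

Since $\bar H'=\int\partial_kH\,d\pi$, and likewise for $\bar H^c$, the function $\varphi=\bar H-\bar H^c$ satisfies $|\varphi'|\le B_1:=B+\bar JB/\delta$. Let $\tilde\varphi(z)$ be the average of $\varphi$ over $[z-r,z+r]$, where $r=2B_1/\delta$. Then $|\tilde\varphi''|\le\delta/2$ and $|\varphi-\tilde\varphi|\le B_1^2/\delta$. Theorem~\ref{p_BEHS}, applied to $\bar H=(\bar H^c+\tilde\varphi)+(\varphi-\tilde\varphi)$, gives the claim with $\varrho_0=\frac\delta2e^{-2B_1^2/\delta}$.
\end{proof}

The lemma remains true, with the same $\varrho_0$, after adding convex functions to the $\psi_i^c$. This is used in the next proof.

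\begin{lemma}\label{p_cut}
Let $\Lambda_1,\dots,\Lambda_n$ be a partition of $\Lambda$ and $\gamma'=\max_b\gamma(\Lambda_b)$. For $i\in\Lambda_b$ put $w_i=\sum_{j\in\Lambda\setminus\Lambda_b}|M_{ij}|$.
\begin{enumerate}
\item[(i)] For every coupling $(X,X')$ of $\nu$ and $\mu$,
\[
D\le\gamma'I+\sum_{i\in\Lambda}w_i\,\E(X_i-X_i')^2 .
\]
\item[(ii)] If $S$ contains each $i\in\Lambda$ independently with probability $p_i\ge\min(1,2w_i/\varrho_0)$, then
\[
D\le\gamma'I+\E D(S).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For every ordered pair $(i,j)$ of sites in different parts let
\[
z_{ij}=|M_{ij}|^{1/2}x_i+\xi_{ij},
\]
where the $\xi_{ij}$ are independent centered Gaussians of variance $\frac12$. Put $z_i=(z_{ij})_j$ and $z=(z_i)_i$. For every unordered pair, with a fixed orientation, let $Y_{ij}=z_{ij}-\sgn(M_{ij})z_{ji}$. Conditioning $\mu$ on $Y=(Y_{ij})$ adds the terms
\[
\frac12\Big(Y_{ij}-|M_{ij}|^{1/2}\big(x_i-\sgn(M_{ij})x_j\big)\Big)^2
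\]
to the Hamiltonian. Their mixed parts $-M_{ij}x_ix_j$ cancel the interactions between different parts. So $\mu(\cdot\mid Y)$ is a product over the $\Lambda_b$, and the tensorization of entropy yields
\[
D-D(Y)=D(x\mid Y)\le\sum_bD\big(x^{\Lambda_b}\mid x^{\Lambda\setminus\Lambda_b},Y\big).
\]
Because $D(x,Y)=D$, the $b$-th term equals
\[
D-D\big(x^{\Lambda\setminus\Lambda_b},Y\big)\le D-D(\Lambda\setminus\Lambda_b)=D(\Lambda_b\mid\Lambda\setminus\Lambda_b)\le\gamma'\sum_{k\in\Lambda_b}I_k .
\]
Since $Y$ is a function of $z$, we obtain $D\le\gamma'I+D(z)$.

The relative entropy between the laws of $z_i$ for two values $x_i,x_i'$ is $w_i(x_i-x_i')^2$. Joint convexity of the relative entropy now gives (i).

For (ii) we replace the observations $z_i$, one site at a time, by $x_i$ if $i\in S$ and by nothing if $i\notin S$. Consider the step at site $i$. Fix $S\setminus i$, and let $O$ be the current observation at the other sites. Conditioning on $O$ fixes some spins and adds convex single-site terms at other sites. Hence the law of $x_i$ under $\mu(\cdot\mid O)$ satisfies LSI($\varrho_0$). Joint convexity and Talagrand's inequality (Theorem~\ref{p_OV}) give
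\[
D(z_i\mid O)\le\frac{2w_i}{\varrho_0}D(x_i\mid O).
\]
Also $D(z_i\mid O)\le D(x_i\mid O)$. Therefore
\[
D(O,z_i)\le p_iD(O,x_i)+(1-p_i)D(O).
\]
So no step decreases the averaged relative entropy, and $D(z)\le\E D(S)$.
\end{proof}

\section{The logarithmic Sobolev inequality: proof of Theorem~\ref{p_main}}\label{s_LSI}

In this section $0<\alpha<1$. We say that $\Lambda\subset\Lt$ is $(\eps,R)$-\emph{mixing} if \eqref{e_hyp}, with $\eps$ in place of $\eps_0$, holds for all subsets of $\Lambda$. The theorem follows from two propositions. The first says that shortening one side of a box changes $\gamma$ very little.

\begin{proposition}\label{p_step}
Let $\eta\in(0,1)$. There is $\eps>0$, depending only on $\eta$ and the structural constants, and for each $R\ge 1$ there is an integer $L_1\ge2$, depending in addition on $R$, such that the following holds. Let $\Lambda$ be $(\eps,R)$-mixing and contained in a cube of side $L\ge L_1$. For each coordinate direction there is a set $\Lambda'\subset\Lambda$, on which this coordinate ranges over at most $2L/3$ consecutive integers, such that
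\[
1+\gamma(\Lambda)\le\frac{1+\gamma(\Lambda')}{1-\eta}.
\]
\end{proposition}

The second is a finite-size criterion. Put
\begin{equation}\label{e_wbar}
\bar w_L=\sum_yJ(y)\min\Big(1,\frac{d|y|}L\Big)\le CL^{-\alpha}.
\end{equation}

\begin{proposition}\label{p_finite}
Suppose that $\gamma(Q\cap\Lt)\le\gamma$ for all cubes $Q$ of side $L$, and that $16\bar J\bar w_L\gamma^2\le1$. Then $\gamma(\Lt)\le\gamma+1/\bar J$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{p_main}]
Define $\eta$ by $(1-\eta)^{-d}=(3/2)^{\alpha/4}$. Let $\eps_0=\eps$ and $L_1$ be given by Proposition~\ref{p_step}. Put $C_*=1+(2\delta)^{-1}\exp(2BL_1^d)$. By \eqref{e_wbar} we can choose $L_0$ such that
\[
16\bar J\bar w_{L_0}\big(C_*L_0^{\alpha/4}\big)^2\le1 .
\]

Let $\gamma_L$ be the maximum of $\gamma(\Lambda)$ over all $\Lambda\subset\Lt$ contained in a cube of side $L$. For $L_1\le L\le L_0$ we apply Proposition~\ref{p_step} once in each direction and get
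\[
1+\gamma_L\le(3/2)^{\alpha/4}\big(1+\gamma_{\lfloor2L/3\rfloor}\big).
\]
For $L<L_1$ we have $1+\gamma_L\le C_*$ by \eqref{e_crude}. By induction, $1+\gamma_L\le C_*L^{\alpha/4}$ for all $L\le L_0$. Proposition~\ref{p_finite} now gives $\gamma(\Lt)\le C_*L_0^{\alpha/4}+1/\bar J$.
\end{proof}

\subsection{Subadditivity of the entropy on thin sets}\label{s_thin}

Throughout this subsection $\Lambda$ is $(\eps,R)$-mixing with $\eps\le1$. By Lemma~\ref{p_single}, for all $\Lambda'\subset\Lambda$ and $i,j\in\Lambda'$,
\[
|\cov_{\mu_{\Lambda'}}(x_i,x_j)|\le G(i-j),\qquad G(y):=\eps\ang y^{\alpha-d}+\varrho_0^{-1}\mathbf 1_{\{|y|<R\}} .
\]
Define the even kernel $\kappa$ by
\[
\kappa(0)=0,\qquad \kappa(y)=(J+G*J+J*G*J)(y)\quad\text{for } y\ne0 .
\]
The convolution estimate \eqref{e_conv} shows that
\begin{equation}\label{e_kappa}
\kappa(y)\le C\eps\ang y^{\alpha-d}+C_R\ang y^{-d-\alpha}.
\end{equation}

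\begin{definition}
A finite set $T\subset\Z^d$ is \emph{$K$-thin} if there is $u\colon T\to(0,\infty)$ with
\[
\sum_{j\in T}\kappa(k-j)u_j\le Ku_k\qquad\text{for all }k\in T .
\]
\end{definition}

Subsets and translates of a $K$-thin set are $K$-thin. By Schur's test, the matrix $(\kappa(k-j))_{k,j\in T}$ of a $K$-thin set has operator norm at most $K$.

The next lemma is a fractional form of the classical paving of matrices with nonnegative entries (cf.~\cite{BHKW88}).

\begin{lemma}\label{p_pave}
Let $V\subset\Z^d$ be finite, $u\colon V\to(0,\infty)$ and $q\in\mathbb N$. Let $n_k$, $k\in V$, be integers with $0\le n_k\le q/2$. There are $T_1,\dots,T_q\subset V$ such that each $k$ lies in exactly $n_k$ of them and
\[
\sum_{j\in T_c}\kappa(k-j)u_j\le\frac2q\sum_{j\in V}\kappa(k-j)n_ju_j\qquad\text{whenever }k\in T_c .
\]
\end{lemma}

\begin{proof}
Among all families with the prescribed multiplicities, choose one that minimizes $\sum_c\sum_{j,k\in T_c}\kappa(k-j)u_ju_k$. If $k\in T_c\setminus T_{c'}$, moving $k$ from $T_c$ to $T_{c'}$ cannot decrease this sum. As $\kappa(0)=0$, this means
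\[
\sum_{j\in T_c}\kappa(k-j)u_j\le\sum_{j\in T_{c'}}\kappa(k-j)u_j .
\]
Average over the $q-n_k\ge q/2$ indices $c'$ with $k\notin T_{c'}$.
\end{proof}

The central estimate is the following. Its constant does not depend on the number of sets $S_a$.

\begin{lemma}\label{p_sub}
Let $T\subset\Lambda$ be $K$-thin and let $S_1,\dots,S_m\subset T$ be disjoint. Then
\[
\sum_{a=1}^mD(S_a)\le\Gamma(K)\,(D+I),
\]
where $\Gamma(K)<\infty$ depends only on $K$, $\varrho_0$ and $\bar J$.
\end{lemma}

\begin{proof}
For $P\subset\Lambda$, $k\in\Lambda\setminus P$ and a linear function $g$, put
\[
e(k\mid P)=\Big(\frac2{\varrho_0}D(k\mid P)\Big)^{1/2},\qquad
\Delta_P(g)=\big\|\E_\nu[g\mid x^P]-\E_\mu[g\mid x^P]\big\|_{L^2(\nu)} .
\]
We also put $g_k=\sum_{l\in\Lambda\setminus k}M_{kl}x_l$.

\medskip\noindent\emph{Step 1: revealing one spin.}
Let $j\notin P$, and suppose that $\varphi=\E_\mu[g\mid x^{P\cup j}]$ satisfies $|\partial_j\varphi|\le\ell$ everywhere. We have
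\begin{align*}
\E_\nu[g\mid x^P]-\E_\mu[g\mid x^P]
&=\E_\nu\big[\E_\nu[g\mid x^{P\cup j}]-\varphi\,\big|\,x^P\big]\\
&\quad+\big(\E_\nu[\varphi\mid x^P]-\E_\mu[\varphi\mid x^P]\big).
\end{align*}
The last bracket is bounded by $\ell$ times the Wasserstein distance between the two conditional laws of $x_j$. Jensen's inequality, Lemma~\ref{p_single} and Theorem~\ref{p_OV} therefore give
\begin{equation}\label{e_tel}
\Delta_P(g)\le\Delta_{P\cup j}(g)+\ell\,e(j\mid P).
\end{equation}
For $l\notin P\cup j$ and $\Lambda'=\Lambda\setminus(P\cup j)$ we have
\[
\partial_j\E_\mu[x_l\mid x^{P\cup j}]=-\sum_{l'\in\Lambda'}\cov_{\mu_{\Lambda'}}(x_l,x_{l'})M_{l'j},
\]
which is at most $(G*J)(l-j)$ in absolute value. So \eqref{e_tel} holds with $\ell=\kappa(k-j)$ for both $g=x_k$ and $g=g_k$ when $k\ne j$. It holds with $\ell=1$ for $g=x_j$.

Next let $k\notin P$ and $P'=P\cup k$. The function $f_{P'}=\E_\mu[f\mid x^{P'}]$ is the density of the marginal of $\nu$ with respect to that of $\mu$. Differentiating under the integral gives
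\[
\partial_k\log f_{P'}=\E_\nu[\partial_k\log f\mid x^{P'}]-\big(\E_\nu[g_k\mid x^{P'}]-\E_\mu[g_k\mid x^{P'}]\big).
\]
By Lemma~\ref{p_single}, $D(k\mid P)\le(2\varrho_0)^{-1}\|\partial_k\log f_{P'}\|_{L^2(\nu)}^2$. Hence
\begin{equation}\label{e_one}
e(k\mid P)\le\varrho_0^{-1}\big(I_k^{1/2}+\Delta_{P\cup k}(g_k)\big).
\end{equation}

\medskip\noindent\emph{Step 2: the influence of the spins outside $T$.}
We claim that
\begin{equation}\label{e_out}
\sum_{k\in T}\Delta_T(g_k)^2\le\frac{2\bar J^2(1+K)^2}{\varrho_0}\,D .
\end{equation}
Fix $y\in\Z^d$. The set $T'=((T+y)\cap\Lambda)\setminus T$ is $K$-thin. Order it arbitrarily, and for $j\in T'$ let $e_j'=e(j\mid T\cup\{i\in T':i\prec j\})$. For $l\in T'$ we apply \eqref{e_tel} repeatedly until $x_l$ has been revealed, at which point the first term on the right vanishes. This gives
\[
\Delta_T(x_l)\le e_l'+\sum_{j\in T'}\kappa(l-j)e_j' .
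\]
By the chain rule, $\sum_j(e_j')^2=2\varrho_0^{-1}D(T'\mid T)\le2\varrho_0^{-1}D$. Since $\Delta_T(x_l)=0$ for $l\in T$, we get
\[
\sum_{l\in(T+y)\cap\Lambda}\Delta_T(x_l)^2\le\frac{2(1+K)^2}{\varrho_0}D .
\]
The triangle and Cauchy--Schwarz inequalities give
\[
\Delta_T(g_k)^2\le\bar J\sum_{y:\,k+y\in\Lambda}J(y)\Delta_T(x_{k+y})^2 .
\]
Summing over $k\in T$ proves \eqref{e_out}.

\medskip\noindent\emph{Step 3: a bound that does not depend on $a$.}
Define a vector $\zeta$ and a matrix $N$, indexed by $T$, by
\[
\zeta_k=\varrho_0^{-1}\big(I_k^{1/2}+\Delta_T(g_k)\big),\qquad N_{kj}=\varrho_0^{-1}\kappa(k-j).
\]
Take any total order $\prec$ on $T$ and put $e_k=e(k\mid\{j\in T:j\prec k\})$. Combining \eqref{e_one} with repeated use of \eqref{e_tel}, we obtain the triangular system
\begin{equation}\label{e_tri}
e_k\le\zeta_k+\sum_{j\succ k}N_{kj}e_j .
\end{equation}

Apply Lemma~\ref{p_pave} to $T$ and its weight $u$, with $n_k=1$ and $q=\max(2,\lceil4K/\varrho_0\rceil)$. It partitions $T$ into $(\varrho_0/2)$-thin classes $T_1,\dots,T_q$. Let $N_0$ be the matrix that keeps the entries of $N$ whose two indices lie in the same class. Then $\|N_0\|\le\frac12$, so $F=\sum_{n\ge0}N_0^n$ has nonnegative entries and $\|F\|\le2$.

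Now fix $a$, and order $T$ so that the $2q$ groups
\[
S_a\cap T_1,\ \dots,\ S_a\cap T_q,\quad T_1\setminus S_a,\ \dots,\ T_q\setminus S_a
\]
appear one after another. Iterating \eqref{e_tri} bounds $e_k$ by the sum of $N_{k_0k_1}\cdots N_{k_{n-1}k_n}\zeta_{k_n}$ over all chains $k=k_0\prec\dots\prec k_n$, $n\ge0$. A chain changes its group at most $2q-1$ times, and each of its other steps stays within a class. Hence, entrywise,
\[
e\le\hat\zeta:=\sum_{n=0}^{2q-1}(FN)^nF\zeta .
\]
The vector $\hat\zeta$ does not depend on $a$. Since $S_a$ comes first in the order, the chain rule gives $D(S_a)=\frac{\varrho_0}2\sum_{k\in S_a}e_k^2$. The sets $S_a$ are disjoint, so
\[
\sum_aD(S_a)\le\frac{\varrho_0}2\sum_{k\in T}\hat\zeta_k^2
\le2\varrho_0\Big(\sum_{n=0}^{2q-1}(2K/\varrho_0)^n\Big)^2\sum_{k\in T}\zeta_k^2 .
\]
Together with \eqref{e_out}, this proves the lemma.
\end{proof}

A sparse random set may contain large clusters and need not be thin. The next lemma avoids this difficulty by applying Lemma~\ref{p_sub} only to deterministic sets.

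\begin{lemma}\label{p_sparse}
Let $0<\theta\le\frac12$, $p\colon\Lambda\to[0,\theta]$ and $u\colon\Lambda\to(0,\infty)$ satisfy
\begin{equation}\label{e_schur}
\sum_{j\in\Lambda}\kappa(k-j)p_ju_j\le\theta u_k\qquad\text{for all }k\in\Lambda .
\end{equation}
Let $S$ contain each $k\in\Lambda$ independently with probability $p_k$. Then for every $U\subset\Lambda$,
\[
\E D(S\mid U)\le8\theta\,\Gamma(1)(D+I).
\]
\end{lemma}

\begin{proof}
Choose $q$ so large that $qp_k\ge4\theta$ whenever $p_k>0$, and put $n_k=\lceil qp_k/(4\theta)\rceil$. Then
\[
\frac{qp_k}{4\theta}\le n_k\le\frac{qp_k}{2\theta}\le\frac q2 .
\]
By \eqref{e_schur}, the sets $T_1,\dots,T_q\subset\Lambda$ of Lemma~\ref{p_pave} are $1$-thin.

Let $P\subset\Lambda$. Apply Lemma~\ref{p_sub} to the conditional measures given $x^P$, with $T=T_c\setminus P$ split into singletons, and average with respect to $\nu$. The conditional relative entropy and Fisher information have averages at most $D$ and $I$. Also $D(k\mid P)=0$ for $k\in P$. Therefore
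\begin{equation}\label{e_weighted}
\sum_{k\in\Lambda}p_kD(k\mid P)\le\frac{4\theta}q\sum_{c=1}^q\sum_{k\in T_c}D(k\mid P)\le4\theta\,\Gamma(1)(D+I).
\end{equation}

For $t\in[0,1]$ let $S_t$ contain each $k$ independently with probability $tp_k$. The expectation $\E D(S_t\mid U)$ is affine in each of these probabilities, so
\[
\frac d{dt}\E D(S_t\mid U)=\sum_kp_k\,\E D\big(k\mid U\cup(S_t\setminus k)\big)
=\sum_k\frac{p_k}{1-tp_k}\,\E D(k\mid U\cup S_t).
\]
By \eqref{e_weighted} this is at most $8\theta\,\Gamma(1)(D+I)$. Integrate over $t\in[0,1]$.
\end{proof}

\subsection{Proof of Proposition~\ref{p_step}}

We may assume that $\Lambda\subset\{1,\dots,L\}^d$ and that the direction is the first one. For an integer $a\in[L/3,2L/3]$, cut $\Lambda$ into the parts $\{i_1\le a\}$ and $\{i_1>a\}$. On each part the first coordinate ranges over at most $2L/3$ consecutive integers. Let $\Lambda'$ be a part with the largest value of $\gamma$, among all these cuts.

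A site $i$ has distance at least $r_i=\ang{i_1-a}$ from the other part. So the weights of Lemma~\ref{p_cut} satisfy $2w_i/\varrho_0\le C_1r_i^{-\alpha}$, with $C_1$ depending only on the structural constants. For an integer $h\ge1$, to be chosen below, put
\[
U_a=\{i\in\Lambda:r_i\le h\},\qquad p_i=C_1r_i^{-\alpha}\mathbf 1_{\{r_i>h\}} .
\]
We will take $h$ so large that $p_i\le\frac12$. Let $S^a$ contain each $i$ independently with probability $p_i$. Lemma~\ref{p_cut}(ii), applied to $U_a\cup S^a$, gives
\begin{equation}\label{e_split}
D\le\gamma(\Lambda')I+D(U_a)+\E D(S^a\mid U_a).
\end{equation}

To estimate the last two terms we sum \eqref{e_kappa} over a hyperplane. Because $\alpha<1$,
\begin{equation}\label{e_plane}
\sum_{y:\,y_1=n}\kappa(y)\le C\eps\ang n^{\alpha-1}+C_R\ang n^{-1-\alpha}\qquad(n\in\Z).
\end{equation}

\medskip\noindent\emph{The sites far from the cut.}
Let $s=(1-\alpha)/2$. For $t\in\Z$ we have
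\begin{equation}\label{e_hardy}
\sum_{n\in\Z}\ang{t-n}^{\alpha-1}\ang n^{-\alpha-s}\le C\ang t^{-s}.
\end{equation}
Indeed, the range $|n|\le|t|/2$ contributes at most $C\ang t^{\alpha-1}\ang t^{1-\alpha-s}$, because $\alpha+s<1$. The range $|t|/2<|n|\le2|t|$ contributes at most $C\ang t^{\alpha}\ang t^{-\alpha-s}$. The remaining range contributes at most $C\sum_{|n|>2|t|}|n|^{-1-s}\le C\ang t^{-s}$.

Take $u_i=r_i^{-s}$. For the first term in \eqref{e_plane} we use \eqref{e_hardy}. For the second we use $p_j\le C_1h^{-\alpha}$ and the one-dimensional case of \eqref{e_conv}. This yields
\[
\sum_{j\in\Lambda}\kappa(k-j)p_ju_j\le\big(C\eps+C_Rh^{-\alpha}\big)u_k\qquad(k\in\Lambda).
\]
Fix $\theta\in(0,\frac12]$ with $8\theta\,\Gamma(1)\le\eta/2$. Then fix $\eps\le1$ with $C\eps\le\theta/2$. Neither choice depends on $R$. Next fix $h$ with $C_Rh^{-\alpha}\le\theta/2$ and $C_1h^{-\alpha}\le\theta$. Lemma~\ref{p_sparse} gives, for every $a$,
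\begin{equation}\label{e_far}
\E D(S^a\mid U_a)\le\frac\eta2(D+I).
\end{equation}

\medskip\noindent\emph{The sites near the cut.}
Here we average over the position of the cut. By \eqref{e_plane} there is $C_2$, depending only on $R$ and the structural constants, such that $\sum_{y_1=n}\kappa(y)\le C_2\ang n^{\alpha-1}$. Put $K=2C_2(2h+1)$ and fix an integer $m\ge2\Gamma(K)/\eta$.

Choose $L_1$ so large that the following holds for all $L\ge L_1$. The interval $[L/3,2L/3]$ contains integers $a_1,\dots,a_m$ at mutual distance at least $L/(4m)$, and
\[
\frac L{4m}-2h\ge1,\qquad m\Big(\frac L{4m}-2h\Big)^{\alpha-1}\le1 .
\]
The slabs $U_{a_1},\dots,U_{a_m}$ are then disjoint, and each meets at most $2h+1$ hyperplanes. For $k$ in their union $T$, we separate the slab of $k$ from the others and find
\[
\sum_{j\in T}\kappa(k-j)\le C_2(2h+1)\Big(1+m\Big(\frac L{4m}-2h\Big)^{\alpha-1}\Big)\le K .
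\]
So $T$ is $K$-thin, and Lemma~\ref{p_sub} gives
\begin{equation}\label{e_near}
\frac1m\sum_{b=1}^mD(U_{a_b})\le\frac{\Gamma(K)}m(D+I)\le\frac\eta2(D+I).
\end{equation}

We average \eqref{e_split} over $a_1,\dots,a_m$ and insert \eqref{e_far} and \eqref{e_near}. The result is $D\le\gamma(\Lambda')I+\eta(D+I)$, for all $f$ and all boundary values. Hence $\gamma(\Lambda)\le(\gamma(\Lambda')+\eta)/(1-\eta)$, which is the claim. \qed

\subsection{Proof of Proposition~\ref{p_finite}}

Let $\Lambda=\Lt$. Let $(X,X')$ be a coupling of $\nu$ and $\mu$ that minimizes
\[
\Phi=\sum_{i\in\Lambda}\E(X_i-X_i')^2<\infty .
\]
Tile $\Z^d$ by a grid of cubes of side $L$, and consider the induced partition of $\Lambda$ with its weights $w_i$. If the grid is shifted uniformly at random, two sites $i$ and $i+y$ are separated with probability at most $d|y|/L$. So the average of each $w_i$ over the shifts is at most $\bar w_L$.

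Let $Q$ be one part of the partition. Given the coordinates of $X$ and $X'$ outside $Q$, resample those in $Q$ from an optimal coupling of $\nu(\cdot\mid X^{\Lambda\setminus Q})$ and $\mu(\cdot\mid X'^{\Lambda\setminus Q})$. Such couplings can be chosen measurably \cite[Corollary~5.22]{Vil09}. The result is again a coupling of $\nu$ and $\mu$, so minimality implies
\[
\sum_{i\in Q}\E(X_i-X_i')^2\le\E\,W_2^2\big(\nu(\cdot\mid X^{\Lambda\setminus Q}),\,\mu(\cdot\mid X'^{\Lambda\setminus Q})\big).
\]
By the LSI on $Q$ and Theorem~\ref{p_OV}, this squared distance is at most $4\gamma^2$ times the relative Fisher information. The logarithm of the relative density has partial derivatives $\partial_i\log f-v_i$ for $i\in Q$, where
\[
v_i=\sum_{j\in\Lambda\setminus Q}M_{ij}(X_j-X_j'),\qquad v_i^2\le\bar J\sum_{j\in\Lambda\setminus Q}|M_{ij}|(X_j-X_j')^2 .
\]
Summing over the parts, we obtain
\[
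\Phi\le8\gamma^2I+8\gamma^2\bar J\sum_{j\in\Lambda}w_j\,\E(X_j-X_j')^2 .
\]
Averaging over the shifts gives $\Phi\le8\gamma^2I+\frac12\Phi$, so $\Phi\le16\gamma^2I$. Finally we average Lemma~\ref{p_cut}(i) over the shifts and get
\[
D\le\gamma I+\bar w_L\Phi\le(\gamma+1/\bar J)\,I . \qed
\]

\section{Optimality of the order of decay: proof of Theorem~\ref{p_opt}}\label{s_opt}

We use a continuous-spin version of Dyson's hierarchical model \cite{Dys69}. We tune it so that its susceptibility in a cube of side $L$ is of order $L^\alpha$. In this section constants depend only on $d$ and $\alpha$.

\medskip\noindent\emph{Step 1: the model.}
Put $\tau=\alpha/d\in(0,1)$. For $N\in d\mathbb N$ let $V_N$ be a cube with $2^N$ sites. Bisect it repeatedly, running cyclically through the coordinate directions. For $0\le n\le N$ this gives a partition into \emph{$n$-blocks} of $2^n$ sites. If $n(i,j)$ is the least $n$ such that $i$ and $j$ lie in one $n$-block, then $\ang{i-j}^d\le2^d\,2^{n(i,j)}$.

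Let $P_n$ be the orthogonal projection that averages over $n$-blocks. Its entries are $2^{-n}\mathbf 1_{\{n\ge n(i,j)\}}$. Put $\lambda_n=\sum_{l=0}^n2^{-l\tau}$, so that $1\le\lambda_n\le\lambda_\infty<\infty$. For $t>0$ define
\[
\mathsf K=t\sum_{n=0}^N2^{-n\tau}P_n,\qquad
\mathsf M=\mathsf K^{-1}=\frac1t\Big(\Id-\sum_{n=1}^N\big(\lambda_{n-1}^{-1}-\lambda_n^{-1}\big)P_n\Big).
\]
The formula for the inverse holds because $\mathsf K$ acts as $t\lambda_n$ on the range of $P_n-P_{n+1}$, where $P_{N+1}=0$. We restrict $t$ to the interval $[t_0,t_1]$, where
\[
t_0=\frac1{2\lambda_\infty},\qquad t_1=2\sum_{n\ge1}2^{-n(1-\tau)}>2 .
\]
The off-diagonal entries of $\mathsf M$ are nonpositive, its row sums equal $1/(t\lambda_N)$, and
\begin{equation}\label{e_KM}
\mathsf K_{ij}+|\mathsf M_{ij}|\le C\ang{i-j}^{-d-\alpha}.
\end{equation}
On $\R^{V_N}$ consider the Hamiltonian
\[
H(x)=\frac12\,x\cdot\mathsf Mx-\sum_{i\in V_N}\log\cosh x_i .
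\]
With $\delta=1/(2t_1\lambda_\infty)$, it has the form \eqref{e_H} with $M=\mathsf M-\delta\Id$ and
\[
\psi^c(z)=\frac\delta2z^2-\frac1\delta\log\cosh(\delta z),\qquad
\psi^b(z)=\frac1\delta\log\cosh(\delta z)-\log\cosh z .
\]
Conditions \eqref{e_psi}--\eqref{e_dec} hold uniformly in $N$ and $t$.

\medskip\noindent\emph{Step 2: comparison with an Ising model.}
Let $\Lambda\subset V_N$, and let $\mathsf K^\Lambda$ be the inverse of the restriction of $\mathsf M$ to $\Lambda$. The Neumann series shows that $0\le\mathsf K^\Lambda_{ij}\le\mathsf K_{ij}$. The boundary values produce a linear term $-\phi\cdot x$ in the Hamiltonian.

Write $2\cosh x_i=\sum_{\sigma_i=\pm1}e^{\sigma_ix_i}$. Then $\mu_\Lambda$ is a mixture of Gaussian measures with mean $\mathsf K^\Lambda(\sigma+\phi)$ and covariance $\mathsf K^\Lambda$. The mixing variable $\sigma$ is a ferromagnetic Ising model with couplings $\mathsf K^\Lambda$ and field $\mathsf K^\Lambda\phi$. So the covariance matrix of $\mu_\Lambda$ is $\mathsf K^\Lambda+\mathsf K^\Lambda\cov(\sigma)\mathsf K^\Lambda$.

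Let $\Sigma_{ij}=\E\sigma_i\sigma_j$ in the model on $V_N$ with weight $\exp(\frac12\sigma\cdot\mathsf K\sigma)$. Theorem~\ref{p_Ising} gives
\begin{equation}\label{e_compare}
0\le\cov_{\mu_\Lambda}(x_i,x_j)\le(\mathsf K+\mathsf K\Sigma\mathsf K)_{ij},
\end{equation}
and the upper bound is an equality for $\Lambda=V_N$. In this Ising model, let $m_n$ be the second moment of the average spin of an $n$-block. By symmetry it does not depend on the block, and $m_0=1$. The equality case gives
\begin{equation}\label{e_var}
\var_{\mu_{V_N}}\Big(\sum_ix_i\Big)=2^Nt\lambda_N+(t\lambda_N)^2\,4^Nm_N .
\end{equation}

\medskip\noindent\emph{Step 3: Dyson's estimate.}
We show that for $1\le n\le N$,
\begin{equation}\label{e_dyson}
m_{n-1}-m_n\le t^{-1}2^{-n(1-\tau)} .
\end{equation}
Let $s,s'$ be the total spins of the two halves of an $n$-block. The left side of \eqref{e_dyson} equals $4^{-n}\E(s-s')^2$.

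Each $l$-block contributes to the Ising weight the exponential of $\frac t22^{-l(1+\tau)}$ times its squared total spin. For $l>n$, write this factor as a Gaussian average of exponentials of the total spin. The Ising measure becomes a mixture of measures under which our $n$-block is an independent system in a constant field.

Since $(s+s')^2=2s^2+2s'^2-(s-s')^2$, the law of $(s,s')$ under each of these measures is proportional to
\[
\omega(s)\omega(s')e^{-b(s-s')^2},\qquad b=\frac t2\,2^{-n(1+\tau)},
\]
for some finitely supported $\omega\ge0$. The function
\[
Z(y)=\sum_{s,s'}\omega(s)\omega(s')e^{-b(s-s'-y)^2}
\]
has a nonnegative Fourier transform, so it is maximal at $y=0$. The inequality $Z''(0)\le0$ says that the mean of $(s-s')^2$ is at most $1/(2b)$. Averaging over the mixture proves \eqref{e_dyson}.

\medskip\noindent\emph{Step 4: the choice of $t$.}
For $t=t_1$, estimate \eqref{e_dyson} gives $m_N\ge\frac12$. For $t=t_0$ we have $\nabla^2H\ge\mathsf M-\Id\ge\Id$. So $\mu_{V_N}$ satisfies PI($1$), and \eqref{e_var} gives $m_N\le t_0^{-2}2^{-N}$. By continuity, for every large $N$ we can choose $t\in[t_0,t_1]$ such that
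\[
m_N=2^{-N(1-\tau)} .
\]
With this choice, \eqref{e_dyson} gives $m_n\le C2^{-n(1-\tau)}$ for all $n\le N$.

By symmetry $\Sigma_{ij}$ depends only on $n=n(i,j)$. For $n\ge1$ it therefore equals $4^{-(n-1)}\E ss'$, which is at most $m_{n-1}$. Hence $\Sigma_{ij}\le C\ang{i-j}^{\alpha-d}$. From \eqref{e_KM}, \eqref{e_compare} and \eqref{e_conv} we obtain
\[
0\le\cov_{\mu_\Lambda}(x_i,x_j)\le C\ang{i-j}^{\alpha-d}
\]
for all $\Lambda\subset V_N$ and all boundary values.

On the other hand, the variance in \eqref{e_var} is at least $t_0^2\,2^{N(1+\tau)}$, while $|\nabla\sum_ix_i|^2=2^N$. So the optimal PI and LSI constants of $\mu_{V_N}$ are at most $t_0^{-2}2^{-N\tau}$.

To obtain a single Hamiltonian, place the cubes $V_N$ disjointly in $\Z^d$, with no interaction between different cubes. Give each remaining site the same potential, $M_{ii}=\delta$, and no interaction. This Hamiltonian has all the stated properties. \qed

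\appendix

\section{Uniqueness of the infinite-volume Gibbs measure: proof of Theorem~\ref{p_unique}}\label{s_unique}

After decreasing $\alpha$ we may assume $\alpha<1$. All measures $\mu_\Lambda$ satisfy LSI($\varrho$) with one constant $\varrho>0$. Let $\mu,\tilde\mu$ be Gibbs measures with uniformly bounded second moments. Under both of them the boundary values are almost surely tempered.

For an integer $L$ put $\vartheta_i=(L+|i|)^{-d-\alpha}$. The set of couplings $(X,X')$ of $\mu$ and $\tilde\mu$ is weakly compact. The functional
\[
\Phi=\sum_i\vartheta_i\,\E(X_i-X_i')^2
\]
is finite and lower semicontinuous on it, so we can choose a minimizer.

On a cube $Q$ of side $L$ the weights $\vartheta_i$ differ by a factor of at most $2^{d+\alpha}$. We resample in $Q$ as in the proof of Proposition~\ref{p_finite}. Now both conditional laws are of the form $\mu_Q$, so only the terms $v_i$ remain, and we get
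\[
\sum_{i\in Q}\vartheta_i\,\E(X_i-X_i')^2\le C\varrho^{-2}\sum_{i\in Q}\sum_{j\notin Q}\vartheta_iJ(i-j)\,\E(X_j-X_j')^2 .
\]
Summing over a grid and averaging over its shifts gives
\[
\Phi\le C\varrho^{-2}\sum_j\E(X_j-X_j')^2\sum_yJ(y)\min\Big(1,\frac{d|y|}L\Big)\vartheta_{j+y}.
\]
The inner sum is at most $CL^{-\alpha}\vartheta_j$. Indeed, for $|y|\le(L+|j|)/2$ we use $\vartheta_{j+y}\le C\vartheta_j$ and \eqref{e_wbar}. For the other $y$ we use $J(y)\le C\vartheta_j$ and $\sum_i\vartheta_i\le CL^{-\alpha}$.

Thus $\Phi\le C\varrho^{-2}L^{-\alpha}\Phi$. For large $L$ this forces $\Phi=0$, and hence $\mu=\tilde\mu$. \qed

\section{Standard facts}\label{s_facts}

\begin{theorem}[Bakry--\'Emery \cite{BE85}, Holley--Stroock \cite{HS87}]\label{p_BEHS}
Let $\mu$ have density proportional to $e^{-H_0-H_1}$ on $\R^n$, where $\nabla^2H_0\ge\lambda\Id$ with $\lambda>0$ and $|H_1|\le c$. Then $\mu$ satisfies LSI($\lambda e^{-2c}$).
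\end{theorem}

\begin{theorem}[Pr\'ekopa \cite{Pre73}]\label{p_Prekopa}
If $H_0$ is convex on $\R^{n+m}$, then $x\mapsto-\log\int e^{-H_0(x,y)}dy$ is convex, provided the integrals are finite.
\end{theorem}

\begin{theorem}[Otto--Villani \cite{OV00}, see also \cite{BGL01}]\label{p_OV}
If an absolutely continuous probability measure $\mu$ on $\R^n$ satisfies LSI($\varrho$), then it satisfies Talagrand's inequality
\[
W_2^2(\nu,\mu)\le\frac2\varrho\int\log\frac{d\nu}{d\mu}\,d\nu
\]
for all probability measures $\nu\ll\mu$. Here $W_2$ is the quadratic Wasserstein distance.
\end{theorem}

\begin{theorem}\label{p_Ising}
Consider an Ising model on a finite set, with nonnegative pair couplings and an arbitrary site-dependent field. Then $\cov(\sigma_i,\sigma_j)$ is nonnegative, and it is at most the value of $\E\sigma_i\sigma_j$ at zero field. The latter is nondecreasing in each coupling.
\end{theorem}

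The upper bound is due to Ding, Song and Sun \cite[Corollary~1.3]{DSS23}. The other two statements are the FKG and Griffiths inequalities, see \cite[Chapter~3]{FV17}.

Finally, for $d\ge1$, $\alpha>0$ and $0\le b\le d+\alpha$,
\begin{equation}\label{e_conv}
\sum_{z\in\Z^d}\ang z^{-b}\ang{y-z}^{-d-\alpha}\le C\ang y^{-b}.
\end{equation}
For $|z|\ge|y|/2$ use $\ang z^{-b}\le C\ang y^{-b}$. For $|z|<|y|/2$ use $\ang{y-z}^{-d-\alpha}\le C\ang y^{-b}\ang z^{b-d-\alpha}$.

\end{document}
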